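# AROUND THE BIAUTOMATICITY OF GARSIDE GROUPS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that a Gaussian monoid with a Garside element has a biautomatic group of fractions. We weaken his hypotheses in two ways. Right cancellativity can be deleted, and with it one of the three conditions of his recognition criterion. For a connected monoid, a nontrivial finite conjugacy class in the group can replace the Garside element. We then show that finite generation alone is not enough. There are six-generator Gaussian monoids whose groups have Dehn functions above any prescribed polynomial, and one with an additive length whose group is not biautomatic. In particular, a finitely generated Gaussian monoid need not be Garside. We also construct a Garside group that is not CAT(0).

**Résumé.** Nous affaiblissons les hypothèses du théorème de bi-automaticité de Dehornoy, puis montrons qu'il ne s'étend pas à tous les monoïdes gaussiens de type fini. Nous construisons aussi un groupe de Garside qui n'est pas CAT(0).

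*Key words:* Gaussian monoids; Garside groups; word reversing; automatic groups; Dehn functions.

&nbsp;

This paper examines which hypotheses are needed in Dehornoy's theorem that Garside groups are biautomatic [3, Theorem A]. A monoid is *Gaussian* if it is atomic and cancellative, and any two elements have lcm's and gcd's on both sides. It is *Garside* if, in addition, some element has the same left and right divisors, and these form a finite generating set. Write $x\vee y=x(x\backslash y)$ for the right lcm. By [3, Proposition 2.1], a monoid is Garside exactly when it satisfies the following five conditions:

- $(C_0)$ its only invertible element is $1$;
- $(C_1)$ it is left cancellative;
- $(\widetilde C_1)$ it is right cancellative;
- $(C_2)$ two elements with a common right multiple have a right lcm;
- $(C_3)$ there is a finite generating set $P$ such that $x\backslash y$ exists and lies in $P$ for all $x,y\in P$.

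Our first result removes $(\widetilde C_1)$. The monoid then need not embed in its enveloping group, that is, in the group with the same presentation.

**Theorem A.** *The enveloping group of a monoid satisfying $(C_0)$, $(C_1)$, $(C_2)$ and $(C_3)$ is a Garside group, hence is biautomatic.*

This shortens the criterion of [3, Theorem B′ and Proposition 6.14]. Its third condition, which requires closing the generators under lcm and searching for a Garside word, is unnecessary for recognizing the group.

**Theorem A′.** *Let $f$ be a reversing function on $\Sigma$. Assume that the closure of $\Sigma$ under $\backslash_f$ exists and is finite, and that $f$ has the cube property on this closure. Then $\langle\Sigma;R_f\rangle$ is a Garside group.*

Next we turn to $(C_3)$. We call a finitely generated Gaussian monoid *connected* if each generator can be reached from every other by taking complements and factors (Definition 2.1). This corresponds to irreducibility for Artin monoids.

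**Theorem B.** *Let $M$ be a connected finitely generated Gaussian monoid with group of fractions $G$. Then $M$ is Garside if and only if some element of $G\setminus\{1\}$ has finitely many conjugates. In particular, the existence of such an element makes $G$ biautomatic.*

The statement one would most like is that the group of *every* finitely generated Gaussian monoid is biautomatic. Dehornoy and Lafont observed that no finitely generated Gaussian monoid was known that is not Garside [5, §1.2], and we know of no later example. Our principal result is that the statement is false.

**Theorem C.** *(i) For every $k\ge2$, there is a connected Gaussian monoid with six generators whose group of fractions has Dehn function at least $c\,n^{2\log_2(k+1)}$, with $c>0$. This group is not automatic, and so is not a Garside group.*

*(ii) There is a connected Gaussian monoid with six generators and an additive length function whose group of fractions is not biautomatic.*

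Finally, in the conclusion of Dehornoy's theorem, "biautomatic" cannot be replaced with "CAT(0)".

**Theorem D.** *There is a Garside group with no proper action by semisimple isometries on a CAT(0) space.*

Gaussian groups were introduced by Dehornoy and Paris [6]. Later extensions of the automaticity theorem, to certain thin monoids without lcm's [4] and to Garside families [7], keep a finite closure hypothesis like $(C_3)$. Theorem C shows that finite generation cannot replace it. The closest result to Theorem A that we know is Rump's [15]: the groups of Garside-like monoids that need not be right cancellative are torsion-free. Theorem B is in the spirit of Picantin's study of the centre [13].

The construction behind Theorem C is closest to that of Picantin [14], who obtains Garside monoids from amalgams and HNN extensions along roots of Garside elements. We show that the lattice property survives gluing along arbitrary cofinal lines, and we prove atomicity by a separate count. The area estimate in (i) is the snowflake argument of Brady and Bridson [1]. The group in (ii) is a variant of Gersten's group [9]. Non-biautomaticity for groups of this kind goes back to unpublished work of Brady and Bridson, and we give a complete proof for the group we need.

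As for Theorem D, Garside groups are known to be Helly [12]. Our example adapts the double count behind Greechie's lattices without states [11] to positive presentations resembling those of Haettel and Huang [16].

The paper is organized as follows. Sections 1 and 2 prove Theorems A, A′ and B. Section 3 constructs the new Gaussian monoids, and Sections 4 and 5 prove the two parts of Theorem C. Section 6 deduces Theorem D from Theorem A′.

For a submonoid $M$ of a group, $g\preceq h$ means $g^{-1}h\in M$. Results of [3] are cited with the numbering of the arXiv version.

## 1. Removing right cancellativity

Let $M$ satisfy $(C_0)$, $(C_1)$, $(C_2)$ and $(C_3)$. We use the following facts from [3, Lemmas 1.8, 1.9 and 2.2], none of which assumes $(\widetilde C_1)$. All right lcm's exist, and the closure $S$ of $P$ under $\vee$ is finite and closed under $\backslash$. If $\Delta$ is the right lcm of $S$, every element of $M$ left divides a power of $\Delta$. There is an endomorphism $\phi$ of $M$ such that
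$$\phi(S)\subseteq S,\qquad x\Delta=\Delta\phi(x)\quad(x\in M).$$

**Proposition 1.1.** *The monoid $M$ retracts onto a Garside submonoid $N$ containing $\Delta$, and the inclusion induces an isomorphism of enveloping groups.*

*Proof.* As $S$ is finite, some power $e=\phi^m$ with $m\ge1$ is idempotent on $S$, hence on $M$. Put $N=e(M)$ and $\Omega=\Delta^m$. Left cancellation gives $\phi(\Delta)=\Delta$, so $\Delta\in N$. We have
$$x\Omega=\Omega e(x)=e(x)\Omega\qquad(x\in M).\tag{1.1}$$
Thus $x$ and $e(x)$ are equal in the enveloping group of $M$. So $e$ and the inclusion induce mutually inverse homomorphisms of enveloping groups.

We check the five conditions for $N$. It inherits $(C_0)$ and $(C_1)$. For $x,y\in N$, the element $e(x\vee y)=x\,e(x\backslash y)=y\,e(y\backslash x)$ is a common right multiple in $N$. Any other one has the form $z=(x\vee y)z'$ with $z'\in M$, whence $z=e(z)=e(x\vee y)e(z')$. So $N$ has right lcm's, and its complement operation is $e(x\backslash y)$. The finite set $e(S)\subseteq S$ generates $N$ and is closed under this operation.

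Finally, suppose $xz=yz$ in $N$. Since $z$ left divides some $\Omega^j$, we get $x\Omega^j=y\Omega^j$. By (1.1), this reads $\Omega^jx=\Omega^jy$, so $x=y$. ∎

This proves Theorem A.

Recall that a *reversing function* on $\Sigma$ assigns words $f(a,b)$ to pairs of letters, with $f(a,a)$ the empty word $\varepsilon$. The set $R_f$ consists of the relations $af(a,b)=bf(b,a)$. If repeated replacements $a^{-1}b\to f(a,b)f(b,a)^{-1}$ turn $u^{-1}v$ into $v'u'^{-1}$, with $u,v,u',v'$ positive words, one writes $u\backslash_fv=v'$. The *cube property* on a set $X$ says that, for $u,v,w\in X$, the words
$$(u\backslash_fv)\backslash_f(u\backslash_fw)\quad\text{and}\quad(v\backslash_fu)\backslash_f(v\backslash_fw)$$
have empty complements in one another, or are both undefined.

*Proof of Theorem A′.* By [3, Proposition 6.5], the cube property on the closure of $\Sigma$ implies the cube property on all words. By [3, Lemmas 5.5 and 5.7–5.9], the monoid $\langle\Sigma;R_f\rangle^+$ then satisfies $(C_0)$, $(C_1)$ and $(C_2)$, and $\backslash_f$ computes its complement operation. The image of the closure of $\Sigma$ witnesses $(C_3)$, so Theorem A applies. ∎

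**Example 1.2.** For $\langle a,b;ab=b^2\rangle^+$, the closure of the letters is $\{\varepsilon,a,b\}$ and the cube property holds. The monoid is not right cancellative, so the criterion of [3] rejects it, whereas Theorem A′ accepts it. Here $N$ is generated by $b$.

**Corollary 1.3.** *Let $S$ be a finite set with an element $1$ and an operation $*$ satisfying*
$$p*p=p*1=1,\qquad 1*p=p,\qquad (p*q)*(p*r)=(q*p)*(q*r).$$
*Then the group $\langle S\setminus\{1\};\ p(p*q)=q(q*p)\rangle$, where $1$ is read as $\varepsilon$, is Garside. If $\Delta\in S\setminus\{1\}$ satisfies $\Delta*p=1$ for all $p$, then $\Delta$ has infinite order in this group.*

*Proof.* Apply Theorem A′ with $f=*$. The element $\Delta$ is nontrivial in the presented monoid, since no relation has an empty side, and it is the right lcm of $S$. By Proposition 1.1 it is a nontrivial element of $N$. Its powers are therefore distinct in $N$, which embeds in the group. ∎

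## 2. Finite conjugacy classes

We call $b$ a *factor* of $x$ if $x\in MbM$.

**Definition 2.1.** Let $\Sigma$ be a nonempty finite generating set of a Gaussian monoid $M$, with $1\notin\Sigma$. For $a,b\in\Sigma$, draw an arrow $a\to b$ if $b$ is a factor of $c\backslash a$ for some $c\in\Sigma$. We say that $M$ is *connected* if this graph is strongly connected for some choice of $\Sigma$.

*Proof of Theorem B.* If $M$ is Garside, a power of its Garside element is central [3, Lemmas 2.2 and 2.3].

Conversely, let $g\ne1$ have finitely many conjugates. Let $C$ consist of $1$ and the conjugates of $g$ and $g^{-1}$. Every finite subset of $G$ has a left translate contained in $M$, so $(G,\preceq)$ is a lattice. Put $\delta=\bigvee C\in M$. We have $\delta\neq1$, since otherwise both $g$ and $g^{-1}$ would lie in $M$. For $m\in M$,
$$m\delta=\bigvee mC=\bigvee Cm\succeq\bigvee C=\delta.\tag{2.1}$$

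Let $D$ and $\widetilde D$ be the sets of left and right divisors of $\delta$. They are finite, because $M$ is atomic and finitely generated, and $u\mapsto u^{-1}\delta$ is a bijection between them. If $\delta=uv$, then (2.1) gives $uv\preceq u\delta$, so $v\in D$. Hence $\widetilde D\subseteq D$, and therefore $\widetilde D=D$. In particular, $D$ is closed under factors.

For $a\in D$ and $c\in M$, both $a$ and $c$ left divide $c\delta$ by (2.1), so $c\backslash a\in D$. Thus no arrow leaves the nonempty set $\Sigma\cap D$. By connectedness $\Sigma\subseteq D$, and $\delta$ is a Garside element. ∎

## 3. Gluing lattices

**Definition 3.1.** An *axis* of a poset $L$ is a subset $C$, order-isomorphic to $\mathbb Z$, such that every element of $L$ lies between two elements of $C$. For $p\in L$, we write $p^+$ for the least element $c\in C$ with $p\le c$.

**Lemma 3.2.** *Let $L_1,L_2$ be lattices whose intersection $C$ is an axis of both, with the same order. Then the two orders generate a lattice order on $L=L_1\cup L_2$. Each $L_i$ is a sublattice of $L$, and each axis of $L_i$ is an axis of $L$.*

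*Proof.* An ascending path that leaves $L_i$ and returns does so through $C$, where the orders agree. So the generated preorder restricts to the given order on $L_i$. For $p\in L_i$ and $q\in L_{3-i}$, we have $p\le q$ if and only if $p^+\le q$. If also $q\le p$, then $p\le p^+\le q\le q^+\le p$ forces $p=q$. So $L$ is a poset.

Let $p,q\in L_1$. A common upper bound in $L_2$ lies above $\max(p^+,q^+)$, hence above the join of $p$ and $q$ in $L_1$. So that join is also their join in $L$. The same holds for $L_2$.

Let $p\in L_1$ and $q\in L_2$. As $C$ is a chain, we may assume $q^+\le p^+$ by symmetry. Put
$$j=p\vee q^+\in L_1.\tag{3.1}$$
This is a common upper bound of $p$ and $q$, and $j\le p^+$. A common upper bound in $L_1$ lies above $p$ and $q^+$. A common upper bound in $L_2$ lies above $p^+$. In both cases it lies above $j$, so $j$ is the join.

Meets are treated dually. The claim about axes holds because every element of $L$ lies between two elements of $C$. ∎

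Let $V$ be the free abelian group on $x,y$, ordered coordinatewise. Choose $u_i,v_i\in V$, for $1\le i\le m$ with $m\geq 1$, all of whose coordinates are strictly positive. Form the HNN extension
$$G=\langle V,t_1,\dots,t_m;\ t_i^{-1}u_it_i=v_i\rangle.$$
Put $t_i'=t_i^{-1}u_i$, so that
$$t_it_i'=u_i,\qquad t_i't_i=v_i.$$
Let $M$ be the submonoid of $G$ generated by $x$, $y$ and all $t_i,t_i'$.

A *plane* is a coset $gV$, with the order translated from $V$. A *zigzag* is a left translate of one of the chains
$$E_i:\quad\cdots<1<t_i<u_i<u_it_i<u_i^2<\cdots.$$
The zigzag $gE_i$ alternates between its two *sides*,
$$g\langle u_i\rangle\subset gV\quad\text{and}\quad gt_i\langle v_i\rangle\subset gt_iV.$$
Each side is an axis of its zigzag and of its plane, with the same order.

The planes partition $G$. They are the vertices of the Bass–Serre tree, whose edges are the zigzags. For a plane $\Pi\ne V$, consider the last zigzag on the path from $V$ to $\Pi$ in this tree. Its side in $\Pi$ is called the *entry line* of $\Pi$. Every path from $V$ to $\Pi$ in the Cayley graph meets both sides of this zigzag.

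**Proposition 3.3.** *The relation $\preceq$ is a lattice order on $G$, inducing the given orders on planes and zigzags. Any two elements of $M$ have lcm's and gcd's on both sides, and $G$ is the group of fractions of $M$.*

*Proof.* The covering relations in planes and zigzags are exactly the pairs $(g,ga)$ with $a$ one of the generators of $M$. So they generate $\preceq$.

Enumerate the edges of the countable Bass–Serre tree, starting from $V$, so that each edge joins a plane already reached to a new plane. At each step, add first the zigzag and then the new plane. Each added piece meets the preceding union in exactly one side of that zigzag. By induction and Lemma 3.2, this side is an axis of the preceding union. We obtain an increasing sequence of lattices, each a sublattice of the next, with union $(G,\preceq)$.

This gives right lcm's and left gcd's in $M$. Since $hg^{-1}\in M$ is equivalent to $h^{-1}\preceq g^{-1}$, inversion gives left lcm's and right gcd's. Finally, $g=(1\vee g)(1\vee g^{-1})^{-1}$ for every $g\in G$. ∎

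It remains to secure atomicity.

**Proposition 3.4.** *The monoid $M$ is Gaussian and connected in each of the following cases:*

*(a) each $u_i$ and each $v_i$ has a coordinate equal to $1$;*

*(b) for each $i$, the elements $u_i$ and $v_i$ have the same sum of coordinates.*

*In case (b), $M$ has an additive length function.*

*Proof.* In case (b), sending $x$, $y$ and all $t_i$ to $1$ defines a homomorphism $G\to\mathbb Z$. It is positive on each $t_i'$ as well. So it is an additive length, and $M$ is atomic.

In case (a), we show that the interval $I=[1,(xy)^n]$ is finite for each $n$. Every element $g$ of $M$ lies in such an interval, since $\langle xy\rangle$ is an axis of $G$. The lengths of the decompositions of $g$ into nontrivial factors are then bounded, which gives atomicity.

Let $\Pi\neq V$ be a plane with entry line $\ell$, and let $\ell'$ be the other side of the corresponding zigzag. For $g\in I\cap\Pi$, ascending paths from $1$ to $g$ and from $g$ to $(xy)^n$ stay in $I$, and each meets both $\ell$ and $\ell'$. Hence $g$ lies between two points of $I\cap\ell$, and also between two points of $I\cap\ell'$. These two sets are finite intervals of $\ell$ and $\ell'$. We draw two conclusions.

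First, since $\ell$ and $\ell'$ alternate,
$$|I\cap\ell|\le\max(|I\cap\ell'|-1,\,0).\tag{3.2}$$

Second, put $r=|I\cap\ell|$. If $r=0$, then $I\cap\Pi$ is empty. Otherwise it is a translate of the rectangle $[1,w^{r-1}]$ of $V$, where $w$ is one of the $u_i,v_i$. By (a), one coordinate takes only $r$ values on this rectangle. Both coordinates increase strictly along any side of a zigzag. So every side contained in $\Pi$ meets $I$ in at most $r$ points.

Likewise, every side contained in $V$ meets $I$ in at most $n+1$ points. With (3.2), this shows that $I$ misses all planes at distance greater than $n$ from $V$ in the tree. Each plane contains finitely many points of $I$, and each point lies on finitely many zigzags. By induction on the distance, $I$ meets only finitely many planes. So $I$ is finite.

For connectedness, apply (3.1) to the unions $V\cup E_i$ and $V\cup t_i^{-1}E_i$. Each is a sublattice of $G$, since it can be taken as the first step of the enumeration. We get
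$$x\vee t_i=y\vee t_i=u_i,\qquad x\vee t_i'=y\vee t_i'=v_i.$$
So $t_i\backslash x=t_i\backslash y=t_i'$ and $t_i'\backslash x=t_i'\backslash y=t_i$. Moreover $y$ is a factor of $x\backslash t_i$ and $x\backslash t_i'$, while $x$ is a factor of $y\backslash t_i$ and $y\backslash t_i'$. There are therefore arrows in both directions between each of $x,y$ and each of $t_i,t_i'$. ∎

**Example 3.5.** Take $m=1$, $u_1=x^2y$ and $v_1=xy^2$. Then $M$ is a Gaussian monoid with four generators. The group $V$ fixes a single vertex of the Bass–Serre tree, so it is its own centralizer. A central element of $G$ therefore lies in $V$ and commutes with $t_1$. By Britton's lemma it lies in $\langle u_1\rangle\cap\langle v_1\rangle=\{1\}$. So $G$ has trivial centre and is not a Garside group.

## 4. Isoperimetric inequalities

For $k\ge2$, put $u=xy$, $v_1=xy^k$ and $v_2=x^ky$, and let
$$G_k=\langle x,y,s,t;\ xy=yx,\ s^{-1}us=v_1,\ t^{-1}ut=v_2\rangle.$$
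By Proposition 3.4(a), $G_k$ is the group of fractions of a connected Gaussian monoid with six generators.

**Proposition 4.1.** *For every $n\ge 0$, some word of length at most $24\cdot2^n$ represents $1$ in $G_k$ and has area at least $(k^2-1)(k+1)^{2n}$.*

*Proof.* The universal cover of the presentation complex consists of planes joined by strips in the pattern of a tree. It is contractible and two-dimensional, so each closed word $W$ read from $1$ bounds a unique cellular $2$-chain.

Define *height* by the homomorphism sending $x,y$ to $0$ and $s,t$ to $1$. Let $A(W)$ be the sum of the coefficients, in this chain, of the squares $[x,y]$ of height $0$. Every van Kampen diagram for $W$ gives the same chain, so the area of $W$ is at least $|A(W)|$.

Define words
$$U_0=xy,\qquad U_{n+1}=(s^{-1}U_ns)(t^{-1}U_nt).$$
Then $|U_n|=6\cdot2^n-4$. Put $N=(k+1)^n$. We claim that $U_n$ can be rewritten as $u^N$, using commutation relations only at heights at most that of its starting point.

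This is clear for $n=0$. If it holds for $n$, then $s^{-1}U_ns$ and $t^{-1}U_nt$ can be rewritten as $v_1^N$ and $v_2^N$, with commutations only at strictly lower heights. Commutations at the starting height then turn $v_1^Nv_2^N$ into $u^{(k+1)N}$. This proves the claim.

The commutator $W_n=[s^{-1}U_ns,\ t^{-1}U_nt]$ has length at most $24\cdot2^n$. By the above, it can be rewritten as $[v_1^N,v_2^N]$ without using a square of height $0$. The latter word is a loop in $V$ with signed area $N^2\det(v_1,v_2)$. Hence $|A(W_n)|=(k^2-1)N^2$. ∎

Automatic groups satisfy a quadratic isoperimetric inequality [8, Theorem 2.3.12], whereas $2\log_2(k+1)>3$. This proves Theorem C(i).

## 5. Monoids with an additive length

Put $w=x^2y^2$, $a=xy^{-1}$ and $w_\pm=wa^{\pm1}$, so that $w_+=x^3y$ and $w_-=xy^3$. Let
$$H=\langle x,y,s,t;\ xy=yx,\ s^{-1}w_+s=w,\ t^{-1}w_-t=w\rangle.$$
By Proposition 3.4(b), Theorem C(ii) will follow once we show that $H$ is not biautomatic. Assume throughout this section that it is.

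Choose a biautomatic structure with a unique normal word for each element [8, §2.5]. Replacing letters by words of a common length, we may assume that the letters are $x,y,s,t$, their inverses, and a letter representing $1$. Let $d$ be the word metric. Let $\sigma_g$ be the normal path from $1$ to $g$, and let $\tau(g)$ be its length. We use three standard facts.

**(F1)** The maps $g\mapsto\tau(g)$ and $g\mapsto\sigma_g(T)$ are Lipschitz, uniformly in $T$. These are the bounded length difference and fellow traveller properties [8, §2.3].

**(F2)** If a prefix of a normal word has length $m$ and value $g$, then $\tau(g)=m+O(1)$, and at each time $T\le m$ the prefix is within $O(1)$ of $\sigma_g(T)$. Indeed, a suffix of bounded length completes it to a normal word, and (F1) applies.

**(F3)** Let $K$ be $V$ or $\langle w\rangle$. A subpath of a normal path whose ends lie within $R$ of a coset $gK$ stays within a distance of $gK$ bounded in terms of $R$.

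To see (F3), recall that centralizers of finite sets are quasiconvex for every biautomatic structure [10]. As in Example 3.5, $V$ is its own centralizer. Hence $\langle w\rangle=V\cap s^{-1}Vs$ is also the centralizer of a finite set. A subword of a normal word becomes normal after a bounded prefix and a bounded suffix are added. So (F3) follows from the two-sided fellow traveller property. Quasiconvexity also shows that $V$ is undistorted.

Call a plane other than $V$ *good* if its entry line is a coset of $\langle w\rangle$.

**Definition 5.1.** A *probe* consists of the entry line $\ell$ of a good plane, an integer $T$ with $0\le T\le d(1,\ell)$, and an element $z\in H$. It determines functions
$$F(g)=d(z,\sigma_g(T)),\qquad\Phi(g)=(F(g),\tau(g))\in\mathbb R^2.$$
Let $\Lambda\subset\mathbb R^2$ be the set of limits of sequences of quotients
$$\frac{\Phi(gw^n)-\Phi(g)}n,$$
where $n\to\infty$, and the probe and the point $g\in\ell$ may vary.

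By (F1), $\Lambda$ is bounded, and a diagonal argument shows that it is closed. All bounds $O(1)$ below are independent of the probe.

Let $\ell'$ be a coset of $\langle w_+\rangle$ or $\langle w_-\rangle$ lying in $V$ or in a good plane. Its zigzag leads away from $V$, into a good plane. The entry line of that plane is $\ell's$ or $\ell't$, and is no closer to $1$ than $\ell'$ is. By (F1), we obtain:

**(F4)** Limits of the analogous quotients along such cosets $\ell'$, with $w_\pm$ in place of $w$ and with $T\le d(1,\ell')$, also belong to $\Lambda$.

**Lemma 5.2.** *Some point of $\Lambda$ has positive first coordinate.*

*Proof.* For a suitable $c>0$, the cosets $w_+^n\langle w_-\rangle$ and $w_-^{-n}\langle w_+\rangle$ are at distance at least $T=\lfloor cn\rfloor$ from $1$. They contain $w^{2n}$ and $w^{-2n}$ respectively, and both contain $g=w_+^nw_-^{-n}$.

By (F3), the normal paths to $w^{2n}$ and $w^{-2n}$ stay within $O(1)$ of $\langle w\rangle$. By (F1) and (F2), their distance from $1$ grows at least linearly with time. So at time $T$ they are on opposite sides of $1$, at distance at least $c'n$ from each other, for some $c'>0$ and all large $n$.

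The point $\sigma_g(T)$ is thus at least $c'n/2$ away from one of them. So one of the two cosets contains points $h$ and $hw_\pm^{2n}$ whose normal paths are at least $c'n/2$ apart at time $T$. Take $z=\sigma_h(T)$, pass to a subsequence, and apply (F4). ∎

**Lemma 5.3.** *There is a finite list of pairs $(v,\lambda)$, with $v\in V$ not proportional to $w$ and $\lambda\ge1$, having the following property. For every probe and every $p\in\ell$, there exist $p'\in\ell$ and a pair in the list such that*

*(i) $F=F(p)+O(1)$ on the segment of $\ell$ between $p$ and $p'$;*

*(ii) $\Phi(p'v^m)=\Phi(p')+(0,m\lambda)+O(1)$, uniformly for $m\ge0$.*

*Proof.* By (F3), there is a finite set $B\ni1$, with elements in distinct cosets $Vb$, such that every subpath of a normal path with both ends in a plane $\Pi$ stays in $\Pi B$.

Fix a deterministic automaton for the normal words, keeping only states from which an accepting state can be reached. Form a finite graph whose vertices are the pairs $(Q,b)$, with $Q$ a state and $b\in B$. A transition $Q\to Q'$ reading a letter $e$ gives an edge $(Q,b)\to(Q',b')$ whenever $be\in Vb'$. Label this edge by $beb'^{-1}\in V$, and label a walk by the product of the labels of its edges.

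Let $\beta:V\to\mathbb Q$ be the homomorphism with $\beta(w)=0$ and $\beta(a)=1$. Our list consists of the pairs (label, length) of those simple cycles whose label has $\beta\ne0$. Fix an integer $R$ exceeding $|\beta|$ on the label of every walk without repeated vertices.

Let $\Pi$ be the plane of $\ell$, and put $h=pa^R\in\Pi$. The path $\sigma_h$ meets $\ell$ at some time $m_0\ge T$. Its part after $m_0$ determines a walk in our graph whose label has $\beta=R$. Remove simple cycles from this walk one at a time. By the choice of $R$, one of them gives a pair $(v,\lambda)$ in the list. Say the walk visits this cycle at time $m_1\ge m_0$, when $\sigma_h$ is at $qb$, with $q\in\Pi$ and $b\in B$.

By (F3), $\sigma_h$ stays within $O(1)$ of $\ell$ after time $m_0$. Choose $p'\in\ell$ within $O(1)$ of $qb$. After time $m_1$, the path passes within $O(1)$ of every point of $\ell$ between $p'$ and $p$. Along this part, $F=F(h)+O(1)$ by (F2). This gives (i).

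Now follow $\sigma_h$ up to time $m_1$, and then go $m$ times round the cycle. The resulting word is a prefix of a normal word. Its value $qv^mb$ is within $O(1)$ of $p'v^m$, because $V$ is abelian. By (F1) and (F2),
$$\Phi(p'v^m)=(F(h),\,m_1+m\lambda)+O(1).$$
Comparing with the case $m=0$ gives (ii). ∎

*Proof of Theorem C(ii).* Let $(\mu,\nu)$ be the lexicographically greatest point of the compact set $\Lambda$. By Lemma 5.2, $\mu>0$. Choose a sequence of probes, points $g$ and integers $n\to\infty$ realizing it. By (F1), along a subsequence the functions
$$\theta\longmapsto\frac{\Phi(gw^{\lfloor\theta n\rfloor})-\Phi(g)}n\qquad(0\le\theta\le1)$$
converge uniformly to a function $\psi$. For $0<\theta<1$, the difference quotients of $\psi$ on $[0,\theta]$ and $[\theta,1]$ lie in $\Lambda$, and $(\mu,\nu)$ is a proper convex combination of them. Maximality forces
$$\psi(\theta)=\theta\,(\mu,\nu).\tag{5.1}$$

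Let $N$ be the number of pairs in Lemma 5.3. Apply that lemma at the points $p$ with parameters $\theta=i/(N+2)$, for $1\le i\le N+1$. Since $\mu>0$, part (i) and (5.1) give $d(p,p')=o(n)$.

Two of these points yield the same pair $(v,\lambda)$, which we may assume constant along the sequence. We thus have points $p'$ and $p''=p'w^k$, with $k>0$ of order $n$, both satisfying (ii) for this pair, and with
$$\Phi(p'')-\Phi(p')=k(\mu,\nu)+o(n).$$

In additive notation, write $v=\beta(v)(\rho w+a)$ with $\rho\in\mathbb Q$. Choose a sign $\eta$ such that $\eta\rho<0$ if $\rho\ne0$, and such that $\eta\beta(v)>0$ if $\rho=0$. Put
$$r=\frac k{1-\eta\rho},\qquad j=\frac{\eta r}{\beta(v)},\qquad\text{so that}\qquad kw+jv=r\,w_\eta.$$
Round $r$ and $j$ to integers, take $m\ge|j|$, and put $q=p'v^m$. Then $qw_\eta^r$ is within $O(1)$ of $p''v^{m+j}$, and (ii) gives
$$\Phi(qw_\eta^r)-\Phi(q)=k(\mu,\nu)+(0,j\lambda)+o(n).$$

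The coset $q\langle w_\eta\rangle$ lies in the good plane entered through $\ell$, so its distance from $1$ is at least $T$. Dividing by $r$ and using (F4), we find
$$(1-\eta\rho)(\mu,\nu)+\bigl(0,\ \eta\lambda/\beta(v)\bigr)\in\Lambda.$$
If $\rho\neq0$, the first coordinate exceeds $\mu$. If $\rho=0$, the first coordinate is $\mu$ and the second exceeds $\nu$. Either case contradicts the choice of $(\mu,\nu)$. ∎

## 6. A Garside group that is not CAT(0)

Take twelve letters $a_{ij}$, with $i\in\mathbb Z/3$ and $j\in\mathbb Z/4$. Let $\mathcal W$ consist of the $24$ cyclic permutations of the three rows and four columns
$$a_{i0}a_{i1}a_{i2}a_{i3},\qquad a_{0j}a_{1j}a_{2j}.$$
Let $\Gamma$ be the group generated by these letters, subject to all words of $\mathcal W$ being equal. Call their common value $\Delta$.

For every letter $a$ there is a word $u$ with $au,ua\in\mathcal W$, so $\Delta$ is central. In the abelianization, the sum of all letters equals both $3\Delta$ and $4\Delta$. Hence
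$$\Delta\in[\Gamma,\Gamma].\tag{6.1}$$

**Proposition 6.1.** *The group $\Gamma$ is Garside, and $\Delta$ has infinite order.*

*Proof.* For each word of $\mathcal W$, take the chain of its prefixes. Glue these $24$ chains as follows:

- identify all empty prefixes to an element $1$, and all full words to an element $\Delta$;
- for each letter $a$, identify the two prefixes equal to $a$;
- for each letter $a$, identify the two prefixes obtained by deleting a final $a$, and call the result $\bar a$.

The resulting set $S$ has $38$ elements: $1$, $\Delta$, the letters $a$, the elements $\bar a$, and twelve two-letter prefixes of row words. Each element of the last kind lies on a single chain. It follows that the union of the chain orders is a partial order, and that any $p\le q\le r$ lie on a common chain. A word of $\mathcal W$ is determined by its first and last letters, so two chains share at most one element besides $1$ and $\Delta$.

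*The poset $S$ is a lattice.* Unless $p$ is $1$ or a letter, the elements above $p$ form a chain. So it suffices to find the join of two distinct letters. Their common upper bounds, other than $\Delta$, have the form $\bar a$. Those above $a_{ij}$ are $\bar a_{i-1,j}$ and $\bar a_{i,j-1}$. A different letter $a_{i'j'}$ below both would satisfy $i'=i-1$ and $i'-1=i$, which is impossible modulo $3$. So the join exists.

*The operation.* For $p\le q$, choose a chain through both. The subword between them is a prefix of the word rotated at $p$, and so defines an element $\partial(p,q)$ of $S$. This does not depend on the chain. Indeed, for $p<q$ there is a choice only when $p=1$ or $q=\Delta$, and we always have
$$\partial(1,q)=q,\qquad\partial(a,\Delta)=\bar a,\qquad\partial(\bar a,\Delta)=a.$$

Let $p\neq1,\Delta$, and put $p^*=\partial(p,\Delta)$. Rotation at $p$ matches the chains through $p$ with those through $p^*$. When there are two of them, their parts above $p$ meet only at their ends, and so do the corresponding parts below $p^*$. Hence $\partial(p,\cdot)$ is an order isomorphism from $[p,\Delta]$ onto $[1,p^*]$. This also holds for $p=1$ and $p=\Delta$. Reading along a common chain gives
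$$\partial(\partial(p,q),\partial(p,r))=\partial(q,r)\qquad(p\le q\le r).$$

Define $p*q=\partial(p,p\vee q)$. The isomorphism gives $(p*q)\vee(p*r)=\partial(p,p\vee q\vee r)$, and therefore
$$(p*q)*(p*r)=\partial(p\vee q,\ p\vee q\vee r).$$
This is symmetric in $p$ and $q$. The other hypotheses of Corollary 1.3 are immediate.

*The group.* The relations of Corollary 1.3 are equivalent to the relations $p\,\partial(p,q)=q$ for $p\le q$. These imply that each element of $S$ is the product of the letters of any prefix representing it. In particular, all words of $\mathcal W$ are equal. Conversely, identified prefixes have the same value in $\Gamma$, and these values satisfy $p\,\partial(p,q)=q$. So the group of Corollary 1.3 is $\Gamma$. ∎

*Proof of Theorem D.* Suppose that $\Gamma$ acts properly by semisimple isometries on a CAT(0) space. The nontrivial elements of the central subgroup $\langle\Delta\rangle\cong\mathbb Z$ then act hyperbolically. By [2, Theorem II.6.12], such a subgroup of a finitely generated group is a direct factor of a subgroup $\Gamma_0$ of finite index. Compose the transfer with the projection $\Gamma_0\to\langle\Delta\rangle\cong\mathbb Z$. Since $\Delta$ is central, the resulting homomorphism $\Gamma\to\mathbb Z$ sends $\Delta$ to $[\Gamma:\Gamma_0]\ne0$. This contradicts (6.1). ∎

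Theorems A and B weaken the hypotheses of Dehornoy's theorem, but the groups they produce are still Garside groups. Theorem C shows that the theorem fails for finitely generated Gaussian monoids in general. We have not settled the corresponding question for the lcm condition $(C_2)$.

**Question 6.2.** Is every thin group of fractions, in the sense of [4], biautomatic?
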